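\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\cc{\mathbb C}
\def\CB{\mathcal B}
\def\ep{\varepsilon}
\def\vp{\varphi}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title[A short proof of the Etingof--Pak theorem]
{A short proof of the Etingof--Pak extension of the MacMahon Master Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the Etingof--Pak extension of
the MacMahon Master Theorem. It rests on one triangular basis of the
free algebra, in which the identity cancels word by word. The same
argument yields the monomial basis of Berger's algebras, which is
needed to state the result.
\end{abstract}

\maketitle

\section*{Introduction}

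MacMahon's Master Theorem~\cite{MM} writes a series of coefficients
of products of linear forms as the reciprocal of a determinant.
Non-commutative versions were found by Cartier and Foata~\cite{CF},
by Garoufalidis, L\^e and Zeilberger~\cite{GLZ}, and by Konvalinka
and Pak~\cite{KP}, and Hai and Lorenz~\cite{HL} traced the quantum
version to Koszul duality. Etingof and Pak~\cite{EP} then went beyond
quadratic relations. In their theorem the polynomial ring is replaced
by Berger's algebra~$\CB_{m,k}$, whose relations have degree~$k$.

We know of two proofs of this theorem. The first takes traces along
the Koszul resolution of~$\CB_{m,k}$, whose exactness is a theorem of
Berger~\cite{B1}. It is given in~\cite{EP} and generalized
in~\cite{HKL}; see also the survey~\cite{B2}. The second, indicated
in~\cite[\S5, \S6.3]{EP}, is more elementary and has three separate
ingredients. A Gr\"obner basis argument provides a monomial basis
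of~$\CB_{m,k}$. Conjugation and density reduce the theorem to
diagonal matrices. The diagonal case is then Gessel's
formula~\cite{G1} for words without long decreasing runs, which can
be obtained by the cluster method~\cite{GJ,YZ}.

In this paper we replace these ingredients with one construction:
split a word into its decreasing runs, and antisymmetrize each run.
This gives a basis of the free algebra, and a dimension count shows
that every subspace we need is spanned by a part of it. The monomial
basis of~$\CB_{m,k}$ can be read off at once. Moreover, each term of
the identity becomes a sum of diagonal entries of a single matrix,
and every entry that occurs does so once with each sign. We use no
resolution, Gr\"obner basis, eigenvalue or enumeration theorem.

The theorem is stated in Section~\ref{s:main}. The basis is
introduced in Section~\ref{s:runs} and illustrated in
Section~\ref{s:ex}. All proofs are in Section~\ref{s:proofs}, and
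Section~\ref{s:final} discusses where the ideas come from.

\section{Main results}\label{s:main}

Let $A=(a_{ij})$ be a complex $m\times m$ matrix, let
$t_1,\ldots,t_m$ be commuting variables, and put
$$
T=\mathrm{diag}(t_1,\ldots,t_m),\qquad
y_i=a_{i1}x_1+\ldots+a_{im}x_m .
$$
For a word $w=w_1\cdots w_n$ in the letters $1,\ldots,m$ we write
$|w|=n$ and $x_w=x_{w_1}\cdots x_{w_n}$, and similarly $y_w$
and~$t_w$. The classical result reads as follows.

\begin{thm}[MacMahon]\label{t:mmt}
Suppose that the $x_i$ commute, and let $G(w)$ be the coefficient
of~$x_w$ in~$y_w$. Then $\sum G(w)\,t_w=1/\det(I-TA)$, where the sum
is over all weakly increasing words~$w$.
\end{thm}

Now fix $2\le k\le m$ and let $F=\cc\<x_1,\ldots,x_m\>$ be the free
algebra. A word is \emph{decreasing} if it is strictly decreasing;
this includes the words of length $0$ and~$1$. For a decreasing
word~$u$ of length~$r$ set
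$$
\<u\>\,=\,\sum_{\sigma\in S_r}\sgn(\sigma)\,
x_{u_{\sigma(1)}}\cdots x_{u_{\sigma(r)}} .
$$
Berger's algebra is $\CB=\CB_{m,k}=F/J$, where $J$ is the two-sided
ideal generated by the $\<u\>$ with $|u|=k$. A word is
\emph{admissible} if no $k$ consecutive letters in it form a
decreasing word. Finally, define $c_r(TA)$ by
$\det(\lambda I-TA)=\sum_r c_r(TA)\,\lambda^{m-r}$, with
$c_r(TA)=0$ for $r>m$.

\begin{thm}\label{t:main}
{\rm (a) (Berger~\cite{B1})} The monomials $x_w$ with $w$ admissible
form a basis of~$\CB$.

{\rm (b) (Etingof and Pak~\cite[Theorem~2]{EP})} For admissible~$w$,
let $G(w)$ be the coefficient of~$x_w$ in the expansion of
$y_w\in\CB$ in this basis. Then
\begin{equation}\label{e:main}
\sum_{w\ \mathrm{admissible}}G(w)\,t_w\ \cdot
\sum_{r\equiv 0,1\ (\mathrm{mod}\ k)}(-1)^{\alpha(r)}\,c_r(TA)\,=\,1,
\end{equation}
where $\alpha(r)=r-(r\bmod k)$.
\end{thm}

We prove both parts. Theorem~\ref{t:mmt} is the case $k=2$.

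\section{Reformulation in terms of runs}\label{s:runs}

Denote by $F_n$ and $J_n$ the components of degree~$n$. Let $E_r$ be
the span of the $\<u\>$ with $|u|=r$. These $\binom mr$ elements form
a basis of the antisymmetric tensors in~$F_r$. In particular,
$E_0=\cc$ and $F_n=E_1\cdots E_1$, where a product of subspaces means
the span of the products of their elements.

Every word factors uniquely as $w=v^1\cdots v^s$ into maximal
decreasing factors, called its \emph{runs}. Define
$$
z_w\,=\,\<v^1\>\cdots\<v^s\>,\qquad z_\varnothing=1 .
$$
A decreasing word is lexicographically the largest of its
rearrangements, so
\begin{equation}\label{e:tri}
z_w\,=\,x_w+\text{lexicographically smaller monomials of degree }|w| .
\end{equation}
Thus the $z_w$ form a basis of~$F$. We need only one property of it.

\begin{lem}\label{l:basis}
For all $r_1,\ldots,r_q\ge0$, the space $E_{r_1}\cdots E_{r_q}$ is
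spanned by the $z_w$ such that $w=u^1\cdots u^q$ with each $u^i$
decreasing of length~$r_i$.
\end{lem}

Let us rewrite~\eqref{e:main}. Put
$$
g_n\,=\sum_{w\ \mathrm{admissible},\ |w|=n}G(w)\,t_w,
\qquad e_r\,=\,(-1)^r c_r(TA),
$$
so that $e_r$ is the sum of the principal $r\times r$ minors of~$TA$.
Let $\ep_r=1$ if $r\equiv0$, $\ep_r=-1$ if $r\equiv 1\pmod k$, and
$\ep_r=0$ otherwise. The second factor of~\eqref{e:main} equals
$\sum_r\ep_re_r$. Since $e_0=g_0=1$, the identity says that
\begin{equation}\label{e:goal}
\sum_{r=0}^n\ep_r\,e_r\,g_{n-r}\,=\,0\qquad\text{for all }n\ge1 .
\end{equation}
These are polynomial identities, so from now on we take the $t_i$ to
be complex numbers.

Let $\vp$ be the algebra endomorphism of~$F$ given by
$\vp(x_i)=t_iy_i$, and let $d(w)$ be the coefficient of~$z_w$ when
$\vp(z_w)$ is expanded in the basis~$\{z_v\}$. We say that
$r\in\{0,\ldots,|w|\}$ is a \emph{cut} of~$w$ if $w=uv$, where $u$ is
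decreasing of length~$r$ and $v$ is admissible. We will show that
\begin{equation}\label{e:key}
e_r\,g_{n-r}\,=\sum_{|w|=n,\ r\text{ is a cut of }w}d(w),
\end{equation}
and that the signs $\ep_r$ add up to zero over the cuts of any
nonempty word. The numbers $d(w)$ never have to be computed.

\section{Two examples}\label{s:ex}

Let $m=k=n=2$ and $T=I$. The basis of~$F_2$ consists of
$z_{11}=x_1^2$, $z_{12}=x_1x_2$, $z_{22}=x_2^2$ and
$z_{21}=x_2x_1-x_1x_2$, and
$$
d(11)=a_{11}^2,\quad d(12)=a_{11}a_{22}+a_{12}a_{21},\quad
d(22)=a_{22}^2,\quad d(21)=\det A .
$$
The first three words have cuts $0,1$, and the last has cuts $1,2$.
Accordingly, $g_2$ is the sum of the first three entries,
$e_1g_1=(a_{11}+a_{22})^2$ is the sum of all four, and $e_2$ is the
last one. Hence $g_2-e_1g_1+e_2=0$.

Now let $m=4$ and $k=3$. The word $43212$ has
$z_{43212}=\<4321\>\,x_2$, and its cuts $2,3,4$ carry the signs
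$0,1,-1$. The word $2131$ has cuts $0,1,2$, with signs $1,-1,0$. The
word $1321$ has no cuts.

\section{Proof of results}\label{s:proofs}

\begin{proof}[Proof of Lemma~\ref{l:basis}]
An antisymmetric tensor of degree $a+b$ is antisymmetric in its first
$a$ and in its last $b$ positions, so $E_{a+b}\subseteq E_aE_b$. If
$w=u^1\cdots u^q$ is as in the lemma, then each run of~$w$ is a
concatenation of consecutive words~$u^i$. Therefore
$z_w\in E_{r_1}\cdots E_{r_q}$. These $z_w$ are linearly independent,
and their number $\prod_i\binom m{r_i}$ is the dimension of
$E_{r_1}\cdots E_{r_q}\cong E_{r_1}\otimes\cdots\otimes E_{r_q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $0\le r\le n$. Lemma~\ref{l:basis} applies to $E_rF_{n-r}$ and to
each summand of
$$
E_rJ_{n-r}\,=\sum_{a+k+b=n-r}E_rF_aE_kF_b .
$$
With $u$ ranging over the decreasing words of length~$r$, and $v$
over all words of length $n-r$, it gives
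\begin{equation}\label{e:span}
E_rF_{n-r}=\Span\{z_{uv}\},\qquad
E_rJ_{n-r}=\Span\{z_{uv}: v\text{ is not admissible}\}.
\end{equation}
For $r=0$ this says that the $z_w$ with $w$ not admissible form a
basis of~$J$. By~\eqref{e:tri}, the admissible monomials~$x_w$
complete it to a basis of~$F$. This proves~(a).

\smallskip

For a $\vp$-stable subspace $U\subseteq F_n$, write $\tr U$ for the
trace of $\vp$ on~$U$. If $u$ is decreasing of length~$r$, then
$$
\vp\<u\>\,=\sum_{u'\text{ decreasing},\ |u'|=r}
\det\bigl((TA)_{u,u'}\bigr)\,\<u'\>,
$$
where $(TA)_{u,u'}$ is the submatrix with rows $u$ and columns~$u'$.
Thus $E_r$ is stable and $\tr E_r=e_r$. It follows that $J$ is
stable. Since $\vp(x_w)=t_wy_w$, the trace of $\vp$ on $F_n/J_n$,
computed in the basis~(a), is~$g_n$. In other words,
$g_n=\tr F_n-\tr J_n$. Traces multiply on tensor products, so
$$
e_r\,g_{n-r}\,=\,\tr\,(E_rF_{n-r})-\tr\,(E_rJ_{n-r}).
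$$
By~\eqref{e:span}, the right-hand side is the sum of the diagonal
entries $d(uv)$ with $v$ admissible. This proves~\eqref{e:key}.

\smallskip

Consequently, the left-hand side of~\eqref{e:goal} equals
$$
\sum_{|w|=n}d(w)\sum_{r\text{ is a cut of }w}\ep_r .
$$
Fix a nonempty word~$w$, and let $p\ge1$ be the length of its first
run. Every cut is at most~$p$. If some later run has length at
least~$k$, there are no cuts. Otherwise the cuts are exactly the
integers $r\ge0$ with $p-k<r\le p$. These are $k$ consecutive
integers if $p\ge k$, and they are $0,1,\ldots,p$ if $p<k$. In both
cases exactly one of them is $\equiv0$ and exactly one is
$\equiv1\pmod k$. So every inner sum vanishes, which
proves~\eqref{e:goal} and~(b).
\end{proof}

\section{Final remarks}\label{s:final}

\subsection{}
Reading the first factor of~\eqref{e:main} as a trace is the starting
point of~\cite{EP}, which follows~\cite{GLZ,HL}. Lemma~\ref{l:basis}
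also has well-known relatives, and we claim no novelty for it in
isolation. Decompositions indexed by descent sets and built from
antisymmetrizers go back to Solomon~\cite{So}, and their
$GL$-counterparts are the ribbon Schur functors~\cite{AB,V}. The
existence of a basis adapted to all the subspaces $F_aE_2F_b$ is
equivalent to their distributivity, and hence, by Backelin's
criterion, to the Koszulity of the polynomial ring (see~\cite{PP}).
Distributivity is central to~\cite{B1} as well. Our contribution is
the observation that, once such a basis is written down, its diagonal
entries prove Theorem~\ref{t:main} directly.

\subsection{}
For $A=I$ we have $d(w)=t_w$, and~\eqref{e:main} becomes Gessel's
formula \cite[Example~3, pp.~51--52]{G1}; see also~\cite{JA,YZ}. The
count of cuts in Section~\ref{s:proofs} amounts to the identity
$$
(1-x+x^k-x^{k+1}+\ldots)\,(1+x+\ldots+x^{k-1})\,=\,1,
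$$
which also underlies the derivation of that formula from the run
theorem (see~\cite[\S2]{G2}). Equation~\eqref{e:key} is what makes
this cancellation available for an arbitrary matrix.

\subsection{}
Since $A$ is never diagonalized, its entries need not commute.
Suppose they lie in a $\cc$-algebra~$R$, view $\vp$ as a homomorphism
$F\to R\otimes F$, and assume that $\vp(E_2)\subseteq R\otimes E_2$.
Then $\vp(E_r)\subseteq R\otimes E_r$ for all~$r$, because for
$r\ge 2$ the space $E_r$ is the intersection of the $F_aE_2F_b$ with
$a+b=r-2$. A trace is now an element of~$R$. It is still independent
of the choice of a complex basis, and multiplicative on tensor
products. The same proof therefore gives~\eqref{e:goal}, with
$e_r=\tr E_r$. For $k=2$ this is the case $q=1$ of~\cite{GLZ}. For
general~$k$ it is an instance of the master theorem that~\cite{HKL}
derives from Koszulity.

\end{document}
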